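# Ising Model and $L$-Function at Complex Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ising partition function of a rectangle with free boundary, of any size, has no zeros in the complex paramagnetic phase $|\tanh K_1|<e^{-2|\mathrm{Re}K_2|}$, $|\tanh K_2|<e^{-2|\mathrm{Re}K_1|}$. Every boundary point of this domain is a limit of zeros. In the domain, and for inhomogeneous complex couplings near it, the free and periodic correlation functions have a common limit, which we compute.

## 1. Introduction

Kac and Ward [1] proposed to derive Onsager's solution [2] from the determinant of a matrix $I-T$ indexed by oriented edges. Their formula is proved in [3]. Zinoviev [4] interpreted $\det(I-T)^{-1}$ as an $L$-function of the graph and worked with the series

$$\ln Z=-\frac12\sum_{k\ge1}k^{-1}\,\mathrm{tr}\,T^k \tag{1.1}$$

for the reduced partition function. He computed the limit of the correlation functions on the square lattice and showed that it is the same for free and periodic boundary conditions. His weights $u(e)=\tanh\beta E(e)$ are real, obey sign restrictions, and satisfy $|u(e)|<1/3$. His tori have bounded aspect ratio.

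Kager, Lis and Meester [5] proved that $\|T\|\le(\sqrt2+1)\sup|u(e)|$, which carries (1.1) up to the critical point. Lis [6] extended this bound to planar graphs. On the square lattice it covers complex weights with

$$r_1+r_2+r_1r_2<1, \tag{1.2}$$

where $r_1$ and $r_2$ bound the moduli of the horizontal and vertical weights. Formulae for correlation functions are developed in [5], [7], [8]. No condition on the moduli can improve (1.2), because its boundary contains the critical line.

The complex paramagnetic phase is larger than (1.2). Put $z_j=\tanh K_j$, where $K_j=\beta E_j$. For $z_1=z_2=z$, Fisher [9] read off from the infinite volume solution that the zeros should lie on the circles $|z\pm1|=\sqrt2$. This has been established for special boundary conditions under which the partition function factorizes [10]–[12]. For unequal couplings the zeros of Onsager's integrand fill areas [13]. For the free rectangle there are determinant formulae [14], [15], but they do not locate the zeros. To our knowledge, (1.2) is the best known region that is free of zeros for all rectangles.

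We replace (1.2) by

$$\Omega=\{(z_1,z_2)\in\mathbb C^2:\ |z_1||1\pm z_2|<|1\mp z_2|,\ \ |z_2||1\pm z_1|<|1\mp z_1|\}, \tag{1.3}$$

where both signs are required. This is the domain of the abstract. We prove the following.

- No rectangle with free boundary has a zero in $\Omega$ (Theorem 4.1).
- Every point of $\partial\Omega$ is a limit of zeros of large rectangles (Theorem 4.4). Hence no larger connected open set is free of zeros.
- All correlation functions converge exponentially fast, to the same limit for free and periodic boundary conditions (Theorems 4.2 and 5.1). This holds on a class of inhomogeneous complex weights that contains both $\Omega$ and (1.2).

For $z_1=z_2$, the domain $\Omega$ is the whole lens inside both Fisher circles. It reaches $\pm i$, whereas (1.2) gives the disc $|z|<\sqrt2-1$. For real couplings (1.2) already reaches the critical line, so the gain over [5], [6] concerns complex couplings.

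The series (1.1) need not converge on $\Omega$, and we bound $(I-T)^{-1}$ instead of $T$. Section 2 reduces this bound to the angle between two subspaces. It uses the corner variables of Kadanoff and Ceva [16], whose relation to the Kac–Ward matrix is known [8], [17]. Section 3 contains the main new step, an estimate of this angle by an inequality on a single face. Sections 4 and 5 treat free and periodic boundary conditions.

## 2. $L$-Function

Identify $\mathbb Z^2$ with $\mathbb Z+i\mathbb Z$ and give each edge a complex weight $u(e)$. Horizontal edges have direction $1$ and vertical edges have direction $2$.

The graph $G$ is either a rectangle with $M$ columns and $N$ rows of vertices, or a torus. A torus is obtained from a rectangle with $M,N\ge3$ by adding *seam* edges between opposite sides. A seam edge takes the weight of the lattice edge that leaves the rectangle to the right or upwards from the same vertex.

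For spins $\sigma_v=\pm1$ write $\sigma_e=\sigma_v\sigma_w$ if $e=vw$, and $\sigma_A=\prod_{v\in A}\sigma_v$. The reduced partition function and the correlation functions are

$$Z_G=2^{-MN}\sum_\sigma\prod_e(1+u(e)\sigma_e),\qquad W_G(A)=\frac{2^{-MN}}{Z_G}\sum_\sigma\sigma_A\prod_e(1+u(e)\sigma_e). \tag{2.1}$$

For a rectangle with weight $z_j$ in direction $j$ we write $Z_{M,N}(z)$.

Let $\zeta=e^{i\pi/4}$. The matrix $T=T(u)$ acts on functions $\psi_\alpha(v)$, $\alpha\in\mathbb Z/4\mathbb Z$, by

$$(T\psi)_\alpha(v+i^\alpha)=u(v,v+i^\alpha)\,\big[\psi_\alpha(v)+\zeta\psi_{\alpha-1}(v)+\zeta^{-1}\psi_{\alpha+1}(v)\big]. \tag{2.2}$$

We set $(T\psi)_\alpha(w)=0$ if the edge from $w-i^\alpha$ to $w$ is absent. These zero rows do not affect the $L$-function $\det(I-T)^{-1}$. For a rectangle, the Kac–Ward formula [3], [5] is the polynomial identity

$$Z_G^2=\det(I-T). \tag{2.3}$$

On a torus we also choose $\varepsilon\in\{\pm1\}^2$ and multiply the seam weights of direction $j$ by $\varepsilon_j$. Call the resulting matrix $T^\varepsilon$. By [18] (see also [17, Section 2]) there are polynomials $Z^\varepsilon$ in the weights, with constant term $1$, such that

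$$(Z^\varepsilon)^2=\det(I-T^\varepsilon),\qquad Z_G=\tfrac12\big(-Z^{++}+Z^{+-}+Z^{-+}+Z^{--}\big). \tag{2.4}$$

In Sections 2 and 3, on a torus, $T$ stands for any $T^\varepsilon$.

Each vertex $v$ has four *corners* $ne,nw,sw,se$, placed at $v+(\pm1\pm i)/4$. A corner lies in one unit square of the lattice, called its face. It lies beside one lattice edge of each direction $j$, called its $j$-edge. Define four Hermitian operators on functions $X$ of the corners. Each exchanges the indicated values and multiplies them by the indicated sign:

$$\begin{array}{lll}
P_1: & ne(v)\leftrightarrow se(v)\ (-), & nw(v)\leftrightarrow sw(v)\ (+),\\
P_2: & ne(v)\leftrightarrow nw(v)\ (+), & se(v)\leftrightarrow sw(v)\ (+),\\
Q_1: & ne(v)\leftrightarrow nw(v+1)\ (+), & se(v)\leftrightarrow sw(v+1)\ (+),\\
Q_2: & ne(v)\leftrightarrow se(v+i)\ (-), & nw(v)\leftrightarrow sw(v+i)\ (+).
\end{array}$$

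We put $Q_jX=0$ at a corner whose $j$-edge is not in $G$. Across a seam, $Q_j$ has the extra factor $\varepsilon_j$.

The corners form a $2M\times2N$ array. The operators $P_2,Q_1$ act on the column index and exchange eastern with western columns. The operators $P_1,Q_2$ act on the row index, with opposite signs in eastern and western columns. Therefore

$$P_j^2=I,\quad Q_j^3=Q_j,\quad P_1P_2=-P_2P_1,\quad Q_1Q_2=-Q_2Q_1,\quad P_jQ_j=-Q_jP_j. \tag{2.5}$$

Let $u_j$ multiply the value at a corner by the weight of its $j$-edge. It commutes with $P_j$ and $Q_j$. Define

$$H_j(u)=\{Y+u_jQ_jY:\ P_jY=Y\},\qquad j=1,2. \tag{2.6}$$

The angle between nonzero vectors is $\arccos\big(|\langle X,X'\rangle|/(\|X\|\,\|X'\|)\big)$. It satisfies the triangle inequality. The angle between two subspaces is the least angle between their nonzero vectors.

**Lemma 2.1.** *If the angle between $H_1(u)$ and $H_2(u)$ is at least $\varphi>0$, then $I-T$ is invertible and $\|(I-T)^{-1}\|\le\sqrt2/\sin(\varphi/2)$.*

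*Proof.* At each vertex substitute

$$\psi_0=X_{nw}-X_{sw},\quad \psi_1=\zeta(X_{sw}-X_{se}),\quad \psi_2=\zeta^2(X_{se}+X_{ne}),\quad \psi_3=\zeta^3(X_{nw}-X_{ne}).$$

This substitution is invertible, and $\|\psi\|\le2\|X\|$. For $\alpha=0,1,2,3$ the bracket in (2.2) becomes

$$X_{ne}-X_{se},\quad \zeta(X_{ne}+X_{nw}),\quad \zeta^2(X_{nw}+X_{sw}),\quad \zeta^3(X_{sw}+X_{se}).$$

Put $R_j=\frac12(I-P_j)-\frac12u_jQ_j(I+P_j)$. Up to the factors $\zeta^\alpha$, the four components of $(I-T)\psi$ at a vertex are

$$2(R_1X)_{nw},\quad 2(R_2X)_{sw},\quad 2(R_1X)_{ne},\quad 2(R_2X)_{nw}.$$

Since $P_jR_j=-R_j$, the remaining values of $R_jX$ repeat these up to sign. Thus

$$\|(I-T)\psi\|^2=2\|R_1X\|^2+2\|R_2X\|^2 .$$

The kernel of $R_j$ is $H_j(u)$, and $R_jR_j^*=\frac12(I-P_j)(I+|u_j|^2Q_j^2)$. So the nonzero singular values of $R_j$ are at least $1$, and $\|R_jX\|\ge\mathrm{dist}(X,H_j(u))$. One of the two distances is at least $\sin(\varphi/2)\|X\|$, and the bound follows. ∎

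## 3. Paramagnetic Domain

Introduce the stereographic coordinates

$$a_j=\frac{1-|z_j|^2}{1+|z_j|^2},\qquad b_j=\frac{2\,\mathrm{Re}\,z_j}{1+|z_j|^2},\qquad d_j=\frac{2\,\mathrm{Im}\,z_j}{1+|z_j|^2},\qquad a_j^2+b_j^2+d_j^2=1 .$$

We have $|z_j|^2=(1-a_j)/(1+a_j)$ and $|1\pm z_j|^2=(1+|z_j|^2)(1\pm b_j)$. Hence

$$\Omega=\{a_1>|b_2|,\ a_2>|b_1|\}. \tag{3.1}$$

On $\Omega$ we have $|z_j|<1$, and the function

$$\Gamma(z)=(a_1^2-b_2^2)(a_2^2-b_1^2)$$

is positive.

**Lemma 3.1.** *If $z\in\overline\Omega$ and $0\le t<1$, then $tz\in\Omega$.*

*Proof.* Since $|z_j|\le1$, replacing $z_j$ by $tz_j$ does not increase $|b_j|$ and makes it less than $1$. It strictly increases $a_j$ unless $z_j=0$, and in that case $a_j=1$. ∎

**Theorem 3.2.** *Let $z\in\Omega$. On every rectangle, and on every torus with any $\varepsilon$, the angle between $H_1(z)$ and $H_2(z)$ is at least $\Gamma(z)^2/28$.*

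*Proof.* We construct a positive definite Hermitian form that vanishes on $H_1\cap H_2$. Put

$$n_j=1-b_j^2,\qquad V_j=(I-z_jQ_j)(I+z_jQ_j)^{-1},\qquad B_j=n_j^{-1}(Q_j-b_jQ_j^2).$$

Let $X=(I+z_jQ_j)Y$ with $P_jY=Y$. By (2.5), $P_jX=(I-z_jQ_j)Y$ and $\langle Y,Q_jY\rangle=0$. It follows that

$$\langle X,Q_jX\rangle=2\,\mathrm{Re}\,z_j\,\|Q_jY\|^2,\qquad \langle X,Q_j^2X\rangle=(1+|z_j|^2)\|Q_jY\|^2 .$$

Consequently

$$P_jX=V_jX,\qquad \langle X,B_jX\rangle=0\qquad\text{for }X\in H_j(z). \tag{3.2}$$

For real $\mu$ define

$$S=\tfrac12(V_1^*V_2+V_2^*V_1)+\mu\,(b_2B_1+b_1B_2). \tag{3.3}$$

*Choice of $\mu$.* Write

$$a=a_1a_2,\qquad d=d_1d_2,\qquad p=1-a_1^2-a_2^2,\qquad q=1-b_1^2-b_2^2 .$$

Then $p<q$ by (3.1). Substituting $d_j^2=1-a_j^2-b_j^2$ gives $d^2-pq=\Gamma$. We need

$$|\mu|\le1,\qquad p-2d\mu+q\mu^2\le0,\qquad |d-\mu(1+q)|\le1. \tag{3.4}$$

If $p\le0$, take $\mu=0$. If $p>0$, take $\mu=\mathrm{sgn}(d)\sqrt{p/q}$. In the latter case $0<|d|-\sqrt{pq}\le1$, and

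$$p-2d\mu+q\mu^2=-2|\mu|\,(|d|-\sqrt{pq}),\qquad |d-\mu(1+q)|=\big|(|d|-\sqrt{pq})-|\mu|\big| .$$

So (3.4) holds in both cases.

*Positivity of $S$.* We show that

$$S\ge\tfrac14\Gamma\, I. \tag{3.5}$$

The operator $S$ is built from $Q_1$ and $Q_2$, so it acts separately on the corners of each face. Since $G$ is a rectangle or a torus, a face that meets $G$ contains one, two or four corners.

On a face with one corner, $Q_1=Q_2=0$ and $S=1$.

On a face where $Q_j^2=I$,

$$V_j=\frac{1+z_j^2-2z_jQ_j}{1-z_j^2}=\frac{(a_j+ib_jd_j)-(a_jb_j+id_j)Q_j}{n_j}. \tag{3.6}$$

On a face with two corners we have, say, $Q_1=0$ and $Q_2^2=I$. By (3.6) the eigenvalues of $S$ are

$$\frac{a_2\pm\mu b_1}{1\pm b_2}\ge\frac{a_2-|b_1|}{2}\ge\frac\Gamma4 .$$

On a face with four corners, (3.6) gives $n_1n_2S=m_0+m_1Q_1+m_2Q_2+m_3\,iQ_1Q_2$, where

$$\begin{aligned}
m_0&=a+b_1b_2\,(d-\mu(1+q)), & m_1&=\mu b_2n_2-ab_1-db_2,\\
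m_3&=a_1b_1d_2-a_2b_2d_1, & m_2&=\mu b_1n_1-ab_2-db_1 .
\end{aligned}$$

The operators $Q_1$, $Q_2$, $iQ_1Q_2$ are anticommuting Hermitian involutions. Hence the eigenvalues of $n_1n_2S$ are $m_0\pm m$, with $m=(m_1^2+m_2^2+m_3^2)^{1/2}$.

Expand $m_0^2-m^2$ in powers of $\mu$, using $d_j^2=n_j-a_j^2$. After division by $n_1n_2$, the coefficients of $\mu^2$, $\mu$ and $1$ are respectively

$$-(1-q)q,\qquad 2(1-q)d,\qquad (a_1^2+b_1^2)(a_2^2+b_2^2)-(1-q)=\Gamma-(1-q)p .$$

Therefore, by (3.4),

$$m_0^2-m^2=n_1n_2\big[\Gamma-(1-q)(p-2d\mu+q\mu^2)\big]\ge n_1n_2\,\Gamma . \tag{3.7}$$

By (3.1), (3.4) and the Cauchy–Schwarz inequality,

$$0<a-|b_1b_2|\le m_0\le a+|b_1b_2|\le1 .$$

Thus $m<m_0\le1$ and $m_0-m\ge n_1n_2\Gamma/2$. This proves (3.5).

*The angle.* Let $\varphi$ be the angle between the two subspaces. Choose unit vectors $X\in H_1(z)$ and $X'\in H_2(z)$ with $\|X-X'\|\le\varphi$. Since $P_1$ and $P_2$ anticommute, $\mathrm{Re}\langle P_1X,P_2X\rangle=0$. So (3.2) gives

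$$\langle X,SX\rangle=\mathrm{Re}\,\langle P_1X,(V_2-P_2)(X-X')\rangle+\mu b_1\big(\langle X,B_2X\rangle-\langle X',B_2X'\rangle\big).$$

Both $\|V_2\|$ and $\|B_2\|$ are at most $2/n_2$. Hence $\Gamma/4\le7\varphi/n_2$. Finally $n_2\ge\Gamma$. ∎

Let $\omega(z)$ be the infimum of the angle in Theorem 3.2 over all rectangles, tori and signs $\varepsilon$. If $z=0$, or if $G$ is a single vertex, the $H_j$ are the $+1$ eigenspaces of two anticommuting involutions. Their angle is then $\pi/4$. Thus

$$\Gamma(z)^2/28\le\omega(z)\le\omega(0)=\pi/4. \tag{3.8}$$

**Definition.** *Weights $u$ on $\mathbb Z^2$ are admissible if there are $z\in\Omega$ and $\delta_1,\delta_2\ge0$ with $\delta_1+\delta_2<\omega(z)$ such that every edge $e$ of direction $j$ satisfies*

$$|u(e)-z_j|\le|1+\bar z_ju(e)|\,\tan\delta_j . \tag{3.9}$$

Since $|z_j|\tan\delta_j<1$, condition (3.9) describes a closed disc containing $z_j$. Every homogeneous $z\in\Omega$ is admissible, and (3.8) gives an explicit admissible neighbourhood of it. For $z=0$ the definition reads $\arctan r_1+\arctan r_2<\pi/4$, which is exactly (1.2).

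**Proposition 3.3.** *For admissible weights, on all rectangles and tori,*

$$\|(I-T)^{-1}\|\le\kappa^{-1},\qquad \kappa=2^{-1/2}\sin\tfrac12\big(\omega(z)-\delta_1-\delta_2\big). \tag{3.10}$$

*Proof.* The $+1$ eigenspace of $P_j$ has an orthonormal basis of vectors $Y$, each supported on the two corners at one end of one $j$-edge $e$. These vectors and the nonzero vectors $Q_jY$ together are orthonormal.

In the plane spanned by $Y$ and $Q_jY$, the spaces $H_j(u)$ and $H_j(z)$ contain the lines through $(1,u(e))$ and $(1,z_j)$. By (3.9) the angle between these lines is at most $\delta_j$. If $Q_jY=0$, both spaces contain $Y$. Each space is the orthogonal sum of these lines, so every nonzero vector of $H_j(u)$ is within angle $\delta_j$ of $H_j(z)$.

The angle between $H_1(u)$ and $H_2(u)$ is therefore at least $\omega(z)-\delta_1-\delta_2$, and Lemma 2.1 applies. ∎

For homogeneous weights on a torus, the Fourier transform splits $I-T^{++}$ into $4\times4$ blocks. Their determinants are [4, (4.25)]

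$$\Phi(\theta_1,\theta_2)=(1+z_1^2)(1+z_2^2)-2z_1(1-z_2^2)\cos\theta_1-2z_2(1-z_1^2)\cos\theta_2 .$$

For $z\in\Omega$, (3.10) gives $|\Phi|\ge\kappa^4$ on a dense set of real momenta, hence at all real momenta. On the other hand,

$$\Phi(\theta,0)=\prod_\pm\big(1-z_2-z_1(1+z_2)e^{\pm i\theta}\big).$$

This formula and its analogues for $\Phi(\theta,\pi)$, $\Phi(0,\theta)$, $\Phi(\pi,\theta)$ show that $\Phi$ has a real zero whenever $z\in\partial\Omega$. So $\Omega$ is the component of the origin in the set where Onsager's integrand has no singularity. This is why we call it the paramagnetic phase.

## 4. Free Boundary Conditions

**Theorem 4.1.** *For admissible weights, $Z_G\neq0$ on every rectangle. In particular, $Z_{M,N}(z)\ne0$ for all $M,N\ge1$ and all $z\in\Omega$. Moreover, locally uniformly on $\Omega$,*

$$\lim_{M,N\to\infty}\frac{\ln Z_{M,N}(z)}{MN}=\frac1{8\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\ln\Phi\;d\theta_1d\theta_2, \tag{4.1}$$

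*where the logarithms are continued from the value $0$ at $z=0$.*

*Proof.* The first claim follows from (2.3) and Proposition 3.3.

By Lemma 3.1 the domain $\Omega$ is simply connected, so the functions $(MN)^{-1}\ln Z_{M,N}$ are holomorphic on it. They vanish at $0$, and their real parts are at most $2\ln2$. By the Borel–Carathéodory inequality they are locally uniformly bounded. Formula (4.1) holds for real $|z_j|<1/3$ by [4, Theorem 4.2], and Vitali's theorem extends it to $\Omega$. ∎

For equal couplings, (3.1) reads $1-|z|^2>2|\mathrm{Re}\,z|$. Thus **no zero of any free rectangle lies inside both Fisher circles**. Equivalently, there are no zeros with $|\tanh K|<1$ and $|\sinh2K|<1$.

There is a low temperature counterpart. Consider a block of $(M-1)\times(N-1)$ spins surrounded by $+$ spins. Summing over domain walls shows that its partition function is a nonzero multiple of $Z_{M,N}(e^{-2K_2},e^{-2K_1})$. It therefore has no zeros when $(e^{-2K_2},e^{-2K_1})\in\Omega$. For equal couplings this is the region $\mathrm{Re}\,K>0$, $|\sinh2K|>1$.

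We turn to the correlation functions. In place of $\sum T^k$ we use a polynomial expansion of the inverse, as in [19]. Let $u$ be admissible and put

$$\Lambda=1+3\sup_e|u(e)|\ge\|I-T\|,\qquad \Theta=I-\Lambda^{-2}(I-T)^*(I-T).$$

By (3.10), $0\le\Theta\le1-\kappa^2/\Lambda^2$. Hence

$$(I-T)^{-1}=\Lambda^{-2}\sum_{n\ge0}\Theta^n(I-T)^*, \tag{4.2}$$

and the $n$-th term has norm at most $(1-\kappa^2/\Lambda^2)^n$.

A matrix element of the $n$-th term is a sum over paths of at most $2n+1$ steps. It has the same value on $\mathbb Z^2$ as on every rectangle or torus whose sides are out of reach of these paths. So (4.2), written on $\mathbb Z^2$, converges entrywise to a matrix $\mathcal G$. Let $r$ be the distance from the origin to the set of lattice vertices outside $G$. For each fixed matrix element,

$$(I-T)^{-1}=\mathcal G+O(e^{-cr}), \tag{4.3}$$

with $c>0$ depending only on $\kappa/\Lambda$.

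If $|A|$ is odd, then $W_G(A)=0$ by spin reversal. If $|A|$ is even, choose a finite edge set $\gamma$ whose vertices of odd degree are exactly those of $A$. Let $T(t)$ be the matrix (2.2) with weights $t_e$ on $\gamma$ and $0$ elsewhere. It has $2|\gamma|$ nonzero rows, so $\det(I-T(t)\mathcal G)$ is a determinant of order $2|\gamma|$.

**Theorem 4.2.** *For admissible weights and rectangles $G$, we have $W_G(A)=W(A)+O(e^{-cr})$ as $r\to\infty$, where*

$$W(A)=\prod_{e\in\gamma}\Big(u(e)+(1-u(e)^2)\frac{\partial}{\partial t_e}\Big)\,\det\big(I-T(t)\mathcal G\big)^{1/2}\,\Big|_{t=0}. \tag{4.4}$$

*The square root equals $1$ at $t=0$.*

*Proof.* We have $\sigma_A=\prod_{e\in\gamma}\sigma_e$ and

$$\sigma_e(1+u\sigma_e)=\big(u+(1-u^2)\partial_u\big)(1+u\sigma_e).$$

So $W_G(A)$ is obtained by applying the operator in (4.4) to $Z_G(u+t)/Z_G(u)$ at $t=0$. Since $T$ is linear in the weights, (2.3) gives

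$$\big(Z_G(u+t)/Z_G(u)\big)^2=\det\big(I-T(t)(I-T(u))^{-1}\big).$$

The Taylor coefficients of the square root at $t=0$ are polynomials in finitely many matrix elements of $(I-T(u))^{-1}$. These polynomials do not depend on $G$. Now apply (4.3). ∎

For homogeneous weights the estimates are locally uniform in $z$, so $W(A)$ is holomorphic on $\Omega$.

To show that $\Omega$ cannot be enlarged we need the finite size correction for a strip. The determinant computed below is of the kind found by McCoy and Wu [20]. Put

$$\xi_\pm=z_1\,\frac{1\pm z_2}{1\mp z_2}.$$

On $\Omega$ we have $|\xi_\pm|<1$.

**Lemma 4.3.** *There are functions $F_M$ with the following properties.*

*(a) Near any compact subset of $\Omega$, the $F_M$ are holomorphic for large $M$ and tend to $0$ uniformly and exponentially fast.*

*(b) For $z$ near $0$, the limit $f_M=\lim_{N\to\infty}N^{-1}\ln Z_{M,N}$ exists, and $f_M-F_M$ is an affine function of $M$.*

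*(c) If $z\in\Omega$, $z_1\neq0$ and $\mathrm{Re}\,z_2\ne0$, then $|F_M(z)|^{1/M}\to\max_\pm|\xi_\pm|^2$.*

*Proof.* For small $z$, the expansion of (1.1) in closed paths converges absolutely. A path of length $k$ feels the top or bottom side only if it starts within $k$ rows of it. Dominated convergence and the Fourier transform in the vertical direction give

$$f_M=\frac1{4\pi}\int_{-\pi}^{\pi}\ln\Delta_M(\theta)\,d\theta .$$

Here $\Delta_M$ is $\det(I-T)$ for a single row of $M$ vertices, in which a vertical step returns to its starting vertex and has weight $z_2e^{\pm i\theta}$.

Eliminate $\psi_1$ and $\psi_3$. This gives a factor $h=1+z_2^2-2z_2\cos\theta$ at each vertex. The brackets in (2.2) for $\alpha=0,2$ become $\tau\psi_0+\rho\psi_2$ and $\tau\psi_2-\rho\psi_0$, where

$$\tau=(1-z_2^2)/h,\qquad \rho=2z_2\sin\theta/h .$$

Now eliminate the horizontal edges from left to right. Starting from $\Delta_0=1$, $y_0=0$, we get

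$$\Delta_{l+1}=h(1+z_1^2\rho y_l)\Delta_l,\qquad y_{l+1}=\rho+\frac{z_1^2\tau^2y_l}{1+z_1^2\rho y_l}.$$

Thus at each step the column $(\Delta_l,\ y_l\Delta_l)$ is multiplied by

$$h\begin{pmatrix}1&z_1^2\rho\\ \rho&z_1^2(\rho^2+\tau^2)\end{pmatrix}.$$

The determinant of this matrix is $\nu^2$, with $\nu=z_1(1-z_2^2)$. Its trace is $\Phi(\pi/2,\theta)$.

For $z\in\Omega$ the trace is not in $\nu\cdot[-2,2]$, because $\Phi$ has no real zeros. So the characteristic roots are $\lambda$ and $\lambda\xi^2$, with $\lambda\xi=\nu$ and $|\xi|<1$. Both $\lambda$ and $\xi$ are holomorphic in $z\in\Omega$ and even in $\theta$. The initial values $\Delta_0=1$, $\Delta_1=h$ give

$$\Delta_M=\lambda^M\,\frac{(1-\xi\xi_+)(1-\xi\xi_-)}{(1-z_1^2)(1-\xi^2)}\,\big(1+g(\xi)\xi^{2M}\big),\qquad g(\xi)=-\frac{(\xi-\xi_+)(\xi-\xi_-)}{(1-\xi\xi_+)(1-\xi\xi_-)} .$$

Hence (a) and (b) hold for

$$F_M=\frac1{2\pi}\int_0^\pi\ln\big(1+g(\xi)\xi^{2M}\big)\,d\theta . \tag{4.5}$$

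For (c), by symmetry we may assume $\mathrm{Re}\,z_2>0$, so that $|\xi_+|>|\xi_-|>0$. The quantity $\xi+\xi^{-1}$ is a nonconstant affine function of $\cos\theta$. As $\theta$ runs from $0$ to $\pi$, the point $\xi$ describes a simple arc from $\xi_+$ to $\xi_-$. On this arc

$$d\theta=\pm\frac{w(\xi)\,d\xi}{\xi\sqrt{(\xi_+-\xi)(\xi-\xi_-)}},\qquad w(\xi)=\frac{z_1(1-\xi^2)}{\sqrt{(1-\xi\xi_+)(1-\xi\xi_-)}} .$$

Take a disc about $0$ of radius less than $1$ that contains the arc. For large $M$, the function $\xi^{-1}w\ln(1+g\xi^{2M})$ is holomorphic on its closure. For any simple arc from $\xi_+$ to $\xi_-$ in the disc, the integral is, up to sign, half the integral over the boundary circle. We may therefore replace our arc by the segment $\xi=\xi_+-(\xi_+-\xi_-)\sin^2(t/2)$:

$$F_M=\pm\frac1{2\pi}\int_0^\pi\xi^{-1}w(\xi)\ln\big(1+g(\xi)\xi^{2M}\big)\,dt .$$

On the segment, $|\xi|\le|\xi_+|-(|\xi_+|-|\xi_-|)\sin^2(t/2)$. Replacing the logarithm by $g\xi^{2M}$ causes an error $O(|\xi_+|^{4M})$. Also $w(\xi_+)\ne0$, and $g$ has a simple zero at $\xi_+$. Substituting $t=s/\sqrt M$ and using dominated convergence, we find

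$$M^{3/2}|\xi_+|^{-2M}|F_M|\to C\,\Big|\int_0^\infty s^2e^{-(1-\xi_-/\xi_+)s^2/2}\,ds\Big|$$

with $C>0$. The Gaussian integral is nonzero, which proves (c). ∎

**Theorem 4.4.** *Let $z^0\in\partial\Omega$. For every open ball $\mathcal B$ about $z^0$ and every $N_0$, some $Z_{M,N}$ with $M,N\ge N_0$ has a zero in $\mathcal B$.*

*Proof.* Suppose not. By Lemma 3.1 the segment $[0,z^0]$ has a bounded convex open neighbourhood $U\subset\Omega\cup\mathcal B$. By Theorem 4.1 and our assumption, $Z_{M,N}$ has no zeros in $U$ for $M,N\ge N_0$.

The functions $(MN)^{-1}\ln Z_{M,N}$ are then locally uniformly bounded on $U$, as in the proof of Theorem 4.1. By Vitali's theorem, $f_M$ extends holomorphically to $U$, and $f_M=O(M)$ on compact subsets.

Consider $D_M=f_{M+1}-2f_M+f_{M-1}$. It is $O(M)$ on compact subsets of $U$. By Lemma 4.3(a),(b) it is exponentially small on a ball about $0$. Apply Hadamard's three circles theorem along a finite chain of balls from $0$ to $z^0$. This gives a ball $\mathcal B'\subset U$ about $z^0$ and a number $\eta<1$ such that

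$$D_M=O(\eta^{2M})\quad\text{on }\mathcal B'. \tag{4.6}$$

Let $z\in\mathcal B'\cap\Omega$. The segment $[0,z]$ lies in $U\cap\Omega$. By analytic continuation along it, $D_M(z)$ is the second difference of $F_M(z)$ for all large $M$. Since $F_M(z)\to0$, summing (4.6) twice gives $F_M(z)=O(\eta^{2M})$.

Lemma 4.3(c) now yields $|\xi_\pm|\le\eta$ on a dense subset of $\mathcal B'\cap\Omega$. Since $\xi_+\xi_-=z_1^2$, also $|z_1|\le\eta$ there. Passing to the limit,

$$|z_1^0|\le\eta,\qquad |z_1^0||1\pm z_2^0|\le\eta\,|1\mp z_2^0| .$$

Exchanging rows and columns gives the same inequalities with the indices exchanged, for some $\eta'<1$. In particular $1\pm z^0_j\neq0$, so all four inequalities in (1.3) hold strictly at $z^0$. This contradicts $z^0\in\partial\Omega$. ∎

## 5. Periodic Boundary Conditions

For admissible weights, Proposition 3.3 shows that none of the four terms $Z^\varepsilon$ in (2.4) vanishes. It remains to show that they do not cancel.

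**Theorem 5.1.** *Let $u$ be admissible. Let tori $G$ grow so that $r\to\infty$ and $\ln\max(M,N)=o(\min(M,N))$. Then $Z_G\ne0$ for all sufficiently large tori of the sequence, and*

$$W_G(A)=W(A)+O(e^{-cr}), \tag{5.1}$$

*where $W(A)$ is the free boundary limit (4.4).*

*Proof.* Let $z$ be as in the definition of admissibility. Join the zero weights to $u$ by the path $u_s=sz$ for $0\le s\le1$, followed by $u_s=z+(s-1)(u-z)$ for $1\le s\le2$.

The bound (3.10) holds along the whole path with one constant $\kappa>0$. On the first part this follows from Lemma 3.1 and (3.8). On the second part it follows from the convexity of the discs (3.9). We also take one $\Lambda$ for the whole path. By (2.4),

$$\frac{d}{ds}\ln Z^\varepsilon(u_s)=-\frac12\,\mathrm{tr}\Big[(I-T^\varepsilon)^{-1}\frac{dT^\varepsilon}{ds}\Big].$$

Insert the series (4.2). The trace of its $n$-th term becomes a sum over closed paths of at most $2n+2$ steps. If $2n+2<\min(M,N)$, such a path is contractible and crosses each seam an even number of times. Its contribution is then independent of $\varepsilon$.

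The remaining terms add up to $O(MNe^{-c'\min(M,N)})$ for some $c'>0$, and this tends to $0$ by assumption. Integrating over $s$ shows that all ratios $Z^\varepsilon(u)/Z^{--}(u)$ tend to $1$. By (2.4), $Z_G/Z^{--}\to1$, and so $Z_G\ne0$ eventually.

Let $W^\varepsilon$ be the result of applying the operator in (4.4) to $Z^\varepsilon(u+t)/Z^\varepsilon(u)$ at $t=0$. The proof of Theorem 4.2, with (2.4) in place of (2.3), gives $W^\varepsilon=W(A)+O(e^{-cr})$. Finally,

$$W_G(A)=\frac{-Z^{++}W^{++}+Z^{+-}W^{+-}+Z^{-+}W^{-+}+Z^{--}W^{--}}{2Z_G}.$$

The coefficients of the $W^\varepsilon$ are bounded and add up to $1$, which gives (5.1). ∎
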